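\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Range}{Range}

\title{The super-resolution limit of exponential sums\\ is a Hankel singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subspace methods for spectral estimation use the fact that the Hankel matrix formed from $M+1$ samples of a sum of $S$ exponentials has rank at most $S$. Existing super-resolution guarantees perturb this fact around a signal of prescribed geometry, and they leave gaps that are exponential in the number of closely spaced nodes. This paper proves a stable converse with no assumption on the data. If the square Hankel matrix has $(S+1)$-st singular value $\sigma$, then the distance in Hankel norm from the data to the sums of $S$ complex exponentials is at most $CS^{5/2}\log(2S)\log(M+1)\,\sigma$. This is an Adamyan--Arov--Krein theorem for finite matrices in which neither the rank nor the number of samples is increased. A loss linear in $S$ is unavoidable, and for rectangular matrices the loss can be exponential. As a consequence, singular values determine whether the number of nodes can be detected and where the nodes can lie, for every signal and every noise level, up to the same factor in the noise. We also show that a randomized version of ESPRIT fits arbitrary data to within a polynomial multiple of $\sigma$.
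\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In spectral estimation one observes
\begin{equation}\label{eq:model}
y_k=\sum_{j=1}^S x_jz_j^k+\eta_k,\qquad k=0,\dots,M,
\end{equation}
and seeks the number $S$, the nodes $z_j$ and the amplitudes $x_j$. Nodes on the unit circle give the Fourier coefficients of an atomic measure, and other nodes describe damped or growing modes. The difficult case is super-resolution, where several nodes lie within $1/M$ of each other. MUSIC \cite{schmidt}, ESPRIT \cite{roy} and the matrix pencil method \cite{hua} all begin by truncating the singular value decomposition of a Hankel matrix $\cH(y)$.

Li, Liao and Fannjiang \cite{llf} asked for the resolution limit of such methods: for which signals and which noise levels is recovery possible? For ESPRIT they gave a sufficient condition when the nodes form well-separated clumps, with an error bound that has the min-max exponent in the super-resolution factor. Results of this kind require a geometric model and small noise. They compare with the worst signal of a class, and their constants grow exponentially with the size of a clump. They do not tell us the resolution limit of a given signal, or whether the singular values see it.

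The obstacle is that truncating the singular value decomposition destroys the Hankel structure. The number $\sigma_{S+1}(\cH(y))$ is the distance from $\cH(y)$ to all matrices of rank $S$. What limits every algorithm is the distance to the Hankel matrices of $S$-term exponential sums. For infinite Hankel matrices the two distances coincide, by the theorem of Adamyan, Arov and Krein (AAK) \cite{aak}. For finite matrices they differ, and the AAK construction does not carry over \cite{bm,kpp}.

To be useful for super-resolution, a finite version has to keep both the rank and the samples fixed. The question is whether $S$ nodes can be mistaken for $S-1$, and it becomes empty if the approximation may use one more term. Likewise, for a clump of $S$ equal atoms with small spacing $\Delta$, the $S$-th singular value scales like $M(M\Delta)^{2S-2}$, so doubling the number of samples changes it by a factor exponential in $S$.

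\subsection{Contributions and outline}

Section \ref{sec:review} fixes the notation and recalls ESPRIT.

Section \ref{sec:robust} contains the main result, Theorem \ref{thm:aak}. Let $\cH(y)$ be as close to square as the parity of $M$ allows, and let $\cE_S$ be the set of sums of at most $S$ complex exponentials. Then for every $y\in\C^{M+1}$ and $1\le S\le M/2$,
\[
\sigma_{S+1}(\cH(y))\le \inf_{\hat y\in\cE_S}\|\cH(y-\hat y)\|_2\le CS^{5/2}\log(2S)\log(M+1)\,\sigma_{S+1}(\cH(y)).
\]
No separation, spectral gap, positivity or bound on the amplitudes is assumed. Theorem \ref{thm:lower} shows that the factor must grow at least linearly in $S$, so the finite AAK theorem with an absolute constant is false. It also shows that the square shape is essential: with aspect ratio $1:2$ the factor can be exponential in $S$.

Section \ref{sec:limit} applies the main result to super-resolution. Theorem \ref{thm:limit} identifies, for each signal, the noise level at which its number of nodes is lost. For each data vector, it also identifies the set of possible nodes as a sublevel set of one singular value. Both statements are sharp up to the factor above in the noise level. Theorem \ref{thm:esprit} shows that a randomized ESPRIT achieves a bound of the same form on arbitrary data of even length, with the factor $50(M+1)^{5/2}$.

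Section \ref{sec:interlace} proves an inequality for polynomials with interlacing zeros at roots of unity. It is the reason the bound is polynomial, and it uses nothing from the other sections. The remaining proofs are in Appendix \ref{app}.

The results have three limitations. We do not know the best exponent of $S$, which lies between $1$ and $5/2$, or whether the factor $\log(M+1)$ is needed. Optimality is measured in the model \eqref{eq:model} with complex nodes, which is the model that subspace methods solve exactly; we make no claim about what can be gained from knowing that $|z_j|=1$. Finally, Theorem \ref{thm:esprit} concerns a modification of classical ESPRIT, and its factor depends polynomially on $M$.

\subsection{Related work}

Min-max rates for clustered nodes were found by Batenkov, Goldman and Yomdin \cite{bgy}. Liu and Zhang \cite{lz} obtained worst-case limits for detecting the number of nodes and analyzed singular value thresholding. Huang and Liu \cite{hl} recently proved the small-noise error bound of \cite{llf} under the weaker of its two noise conditions, still for separated clumps and with constants exponential in the clump size. Ding, Epperly, Lin and Zhang \cite{delz} proved the optimal rate for ESPRIT with separated nodes and random noise. For clumps of bounded size these results give explicit rates, which our theorems do not replace.

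For finite Hankel matrices, structured approximation in the spectral norm is understood at the two extreme ranks. Rump \cite{rump} showed that the distance from a square Hankel matrix to the singular Hankel matrices equals its smallest singular value. Rank one was studied by Antoulas \cite{antoulas} and by Knirsch, Petz and Plonka \cite{kpp}, who note that Rump's argument does not extend to lower ranks. Beylkin and Monz\'on \cite{bm} observed numerically that about $S$ exponentials give accuracy $\sigma_{S+1}$; see also \cite{acd}. For positive semidefinite Toeplitz matrices, structured approximation in the Frobenius norm with an enlarged rank is proved in \cite{klmms}. Kapralov, Musco and Sheth \cite{kms} proved a finite analogue of AAK for positive semidefinite Hankel matrices, with rank $O(\log M\log(1/\eps))$ and error $\eps\|\cH(y)\|_2$. We know of no published bound, for general data and exact rank $S$, by a polynomial multiple of $\sigma_{S+1}$.

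Several ingredients of our proofs are borrowed. Lemma \ref{lem:local} uses a weighted form of Rump's argument. Lemma \ref{lem:weights} uses the maximal volume principle \cite{gt}. The weighted linearized problems in Lemmas \ref{lem:weights} and \ref{lem:round} form the Lagrangian dual of rational minimax approximation \cite{zyyz}, and the rank reduction there is a version of the matrix Fej\'er--Riesz theorem. Lemma \ref{lem:complete} is a completion result of Parrott type \cite{parrott}. Regularizing an eigenvalue problem by added noise follows the idea of \cite{banks}, and the use of $2\times2$ minors in Lemma \ref{lem:random} resembles Minami's estimate \cite{minami}.

\section{Review of Hankel matrices and ESPRIT}\label{sec:review}

Put $N=M+1$. For $y\in\C^N$ and $0\le L\le M$, let
\[
\cH_L(y)=(y_{j+k})_{0\le j\le L,\ 0\le k\le M-L},\qquad \cH(y)=\cH_{\lceil M/2\rceil}(y).
\]
We write $\|\cdot\|_2$ for the spectral norm and $\sigma_j$ for the $j$-th largest singular value. As in \cite{llf}, the size of the noise is $\|\cH(\eta)\|_2$. The set $\cE_S$ consists of the vectors $(\sum_j x_jz_j^k)_{k=0}^M$ with at most $S$ terms, distinct nodes $z_j\in\C$ and nonzero amplitudes $x_j\in\C$. In particular $\cE_0=\{0\}$. Define
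\[
d_S(y)=\inf_{\hat y\in\cE_S}\|\cH(y-\hat y)\|_2 .
\]
Each exponential contributes a matrix of rank one, so $d_S(y)\ge\sigma_{S+1}(\cH(y))$.

ESPRIT takes the matrix $U$ of the $S$ leading left singular vectors of $\cH(y)$ and forms $U_0$ and $U_1$ by deleting its last and its first row, respectively. It estimates the nodes by the eigenvalues of $U_0^\dagger U_1$. For noiseless data any left inverse of $U_0$ gives the same result.

It is convenient to work with polynomials. Let $\cP_d$ be the polynomials in $t$ of degree at most $d$, identified with their coefficient vectors. The Euclidean norm $\|p\|$ is also the $L^2$ norm for the normalized arc length $m$ on the unit circle. Define a linear functional on $\cP_M$ by $\ell_y(t^k)=y_k$. Then
\[
p^T\cH_L(y)q=\ell_y(pq),\qquad p\in\cP_L,\quad q\in\cP_{M-L}.
\]
Let $\cG$ be the set of $N$-th roots of unity and let $f_y(\zeta)=\sum_k y_k\zeta^{-k}$. Discrete Fourier inversion, followed by Cauchy--Schwarz and Parseval, gives
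\begin{equation}\label{eq:dft}
\ell_y(F)=\frac1N\sum_{\zeta\in\cG}f_y(\zeta)F(\zeta)\quad(F\in\cP_M),
\qquad
\|\cH(y)\|_2\le\max_{\zeta\in\cG}|f_y(\zeta)|.
\end{equation}
Both statements remain true if $\cG$ is rotated.

We will use the following form of Kronecker's theorem, for $S\le M$:
\begin{equation}\label{eq:kron}
\text{if $0\ne q\in\cP_S$ and $\ell_y$ vanishes on $q\cP_{M-S}$, then $y$ is in the closure of $\cE_S$.}
\end{equation}
Indeed, for every nonzero $q$ the vectors $y$ with this property form a space of dimension $S$, which therefore depends continuously on $q$. When $q$ has $S$ distinct zeros $z_j$, this space is spanned by the vectors $(z_j^k)_k$.

\section{Robustness of Kronecker's theorem}\label{sec:robust}

Until Subsection \ref{sec:main} we assume $M=2L$ and $1\le S\le L$. Fix $y$, and write $f=f_y$ and $\sigma=\sigma_{S+1}(\cH(y))$. Consider the space
\[
\cU=\cP_S\times t\cP_{S-1},\qquad \dim\cU=2S+1 .
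\]
For $u=(q,p)\in\cU$ define the function $g_u=fq-p$ on $\cG$. Our aim is to find $u$ for which $g_u/q=f-p/q$ is small at every point of $\cG$.

\subsection{Approximation on $2S+1$ points}

A quotient $p/q$ has $2S$ free parameters, so the first nontrivial problem is to fit $f$ on $2S+1$ points. This problem is governed by a Hankel form of size $S+1$. The main observation is that, for every choice of the points, this form is a compression of $\cH(y)$. The compression is obtained by dividing the other points of $\cG$ alternately into two classes, and Theorem \ref{thm:interlace} controls its cost.

\begin{lemma}\label{lem:local}
For every $Y\subseteq\cG$ with $|Y|=2S+1$, there are $u=(q,p)\in\cU$ with $q\neq0$ and a function $e$ on $Y$ such that $g_u=eq$ on $Y$ and
\[
\sum_{\xi\in Y}|e(\xi)|\le\Lambda:=C_0\,S\log(2S)\log N\cdot\sigma .
\]
Here $C_0$ is the absolute constant of Theorem \ref{thm:interlace}.
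\end{lemma}

\subsection{From $2S+1$ points to all points}

The quotient in Lemma \ref{lem:local} depends on $Y$, and rational functions of a given degree do not form a convex set. The next two lemmas replace Helly's theorem. The first solves every weighted least squares problem, and the second passes from these to a pointwise bound.

\begin{lemma}\label{lem:weights}
Let $\eps=\sqrt{S+1}\,\Lambda$. For every strictly positive weight $\nu$ on $\cG$, there is a nonzero $u=(q,p)\in\cU$ such that
\begin{equation}\label{eq:weights}
\sum_{\zeta\in\cG}\nu(\zeta)|g_u(\zeta)|^2\le\eps^2\sum_{\zeta\in\cG}\nu(\zeta)|q(\zeta)|^2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:round}
Let $\eps\ge0$, and suppose that \eqref{eq:weights} has a nonzero solution for every strictly positive $\nu$. Then there is $u=(q,p)\in\cU$ with $q\ne0$ and $|g_u|\le 8S\eps\,|q|$ on $\cG$.
\end{lemma}

The pair in Lemma \ref{lem:round} is obtained from one semidefinite program of size $2S+1$. The sets $Y$ appear only in the analysis.

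\subsection{Distance to exponential sums in terms of singular values}\label{sec:main}

One more lemma is needed to treat odd $M$. It will also be used to locate the nodes.

\begin{lemma}\label{lem:complete}
Let $H=H^T\in\C^{n\times n}$, let $0\ne a\in\C^n$, and let $\Pi$ be the orthogonal projector onto $\{p:a^Tp=0\}$. For $1\le j\le n-1$,
\[
\inf_{c\in\C}\sigma_j(H-c\,aa^T)\le\sqrt2\,\sigma_j(H\Pi).
\]
\end{lemma}

The four lemmas yield our main result.

\begin{theorem}\label{thm:aak}
There is an absolute constant $C\ge2$ with the following property. For all integers $M$ and $S$ with $1\le S\le M/2$, and all $y\in\C^{M+1}$,
\[
\sigma_{S+1}(\cH(y))\le d_S(y)\le K\,\sigma_{S+1}(\cH(y)),\qquad K=CS^{5/2}\log(2S)\log(M+1).
\]
In particular, some Hankel matrix of rank at most $S$ lies within $K\sigma_{S+1}(\cH(y))$ of $\cH(y)$.
\end{theorem}

Reversing the order of the columns gives the same statement for Toeplitz matrices.

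\subsection{Lower bounds on the factor}

Let $\kappa(M,L,S)$ be the least constant such that, for all $y\in\C^{M+1}$,
\[
\inf_{\hat y\in\cE_S}\|\cH_L(y-\hat y)\|_2\le\kappa(M,L,S)\,\sigma_{S+1}(\cH_L(y)).
\]

\begin{theorem}\label{thm:lower}
Let $S\ge1$.
\begin{enumerate}[(a)]
\item (Square matrices) $\kappa(2S+2,S+1,S)\ge S/5$.
\item (Rectangular matrices) If $M>2S$, then $\displaystyle\kappa(M,S,S)\ge\frac1{M+2}\Big(\frac{M}{2S}\Big)^{S/2}$.
\end{enumerate}
\end{theorem}

Part (a) contrasts with Rump's theorem. Lowering the rank of a square Hankel matrix by one costs exactly a singular value, while lowering it by two can cost a factor proportional to its size. For $M=3S$, part (b) gives the factor $(3/2)^{S/2}/(3S+2)$. Thus Theorem \ref{thm:aak} fails for the choice $L=M/3$.

\section{Super-resolution limit without separation assumptions}\label{sec:limit}

\subsection{The number and the location of the nodes}

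Let $M=2L$. For $z\in\C$ let $\Pi_z$ be the orthogonal projector onto $\{p\in\cP_L:p(z)=0\}$, and define the imaging function
\[
J_y(z)=\sigma_S(\cH(y)\Pi_z).
\]
Let $Z_\eps(y)$ be the set of all $z$ that occur as a node of some $\hat y\in\cE_S$ with $\|\cH(y-\hat y)\|_2\le\eps$. These are the locations that the data do not rule out at noise level $\eps$.

\begin{theorem}\label{thm:limit}
Let $M$ be even, $1\le S\le M/2$ and $\eps>0$, and let $K$ be as in Theorem \ref{thm:aak}.
\begin{enumerate}[(a)]
\item (Number of nodes) Let $y^0\in\cE_S$ have exactly $S$ terms, and put $s=\sigma_S(\cH(y^0))$. If $\eps<s/2$, then $\cH(y)$ has exactly $S$ singular values larger than $\eps$ whenever $\|\cH(y-y^0)\|_2\le\eps$. If $\eps>Ks/2$, then there are $y^1\in\cE_{S-1}$ and $y$ such that $\|\cH(y-y^0)\|_2\le\eps$ and $\|\cH(y-y^1)\|_2\le\eps$.
\item (Location of nodes) For every $y\in\C^{M+1}$,
\[
Z_\eps(y)\subseteq\{z\in\C:J_y(z)\le\eps\}\subseteq Z_{2K\eps}(y).
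\]
\end{enumerate}
\end{theorem}

By part (a), counting singular values finds the number of nodes of $y^0$ up to the noise level $s/2$. Beyond $Ks/2$, no method can always tell $y^0$ from a signal with fewer nodes.

By part (b), the sublevel set $\{J_y\le\eps\}$ contains the true nodes whenever the noise is at most $\eps$. Any other method that returns a set with this guarantee at noise level $2K\eps$ must return a superset of it. This holds for each $y$, including noise levels at which some clumps are resolved and others are not.

For example, let $S=1$ and $y_k=xz_0^k$ with $|z_0|=1$. Then $J_y(z)=|x|(L+1)\sin\vartheta$, where $\vartheta$ is the angle between the lines spanned by $(z^k)_{k=0}^L$ and $(z_0^k)_{k=0}^L$. Near $z_0$ this is of order $|x|M^2|z-z_0|$. With $\eps=M\|\eta\|_\infty$ small, the sublevel set has radius of order $\|\eta\|_\infty/(|x|M)$, which is the min-max rate of \cite{bgy}.

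\subsection{ESPRIT on arbitrary data}

In this subsection the number of samples is even, $N=2L$, so $\cH(y)$ has size $(L+1)\times L$. We change the computation of the nodes in two ways. The left inverse $U_0^\dagger$ is replaced by $(V^TU_0)^{-1}V^T$, where $V$ holds the leading right singular vectors; this makes the matrix pencil complex symmetric. Also, noise of known size is added after $V$ has been computed.

\medskip
\noindent\textbf{Algorithm 1 (randomized symmetric ESPRIT).} The input is $y$, $S$ and $\tau>0$.
\begin{enumerate}
\item Let $V\in\C^{L\times S}$ hold $S$ leading right singular vectors of $\cH(y)$.
\item Draw $d_\zeta$, $\zeta\in\cG$, independently and uniformly from the unit disc, and put $\tilde y_k=y_k+\frac\tau N\sum_\zeta d_\zeta\zeta^k$.
\item Let $H_0$ and $H_1$ consist of the first and the last $L$ rows of $\cH(\tilde y)$. Put $A_j=V^TH_jV$, and compute the eigenvalues $\hat z_1,\dots,\hat z_S$ of $A_0^{-1}A_1$.
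\item Let $\alpha^T$ and $\beta^T$ be the first and the last row of $\cH(\tilde y)V$, and put $A(z)=zA_0-A_1$. Define $\hat x_j$ by the partial fraction expansion
\begin{equation}\label{eq:amp}
\alpha^TA(z)^{-1}\alpha+\beta^TA(z)^{-1}\beta=\sum_{j=1}^S\frac{\hat x_j(1+\hat z_j^N)}{z-\hat z_j}.
\end{equation}
\end{enumerate}
The output is $\hat y_k=\sum_j\hat x_j\hat z_j^k$.

\begin{theorem}\label{thm:esprit}
Let $M$ be odd, $1\le S\le M/2$ and $y\in\C^{M+1}$. If $\tau>0$ and $\tau\ge\sigma_{S+1}(\cH(y))$, then Algorithm 1 is almost surely well defined, and
\[
\E\,\|\cH(y-\hat y)\|_2\le 50\,(M+1)^{5/2}\,\tau .
\]
\end{theorem}

No gap between $\sigma_S$ and $\sigma_{S+1}$ is needed. Suppose $y=y^0+\eta$ with $y^0\in\cE_S$ and $\|\cH(\eta)\|_2\le\eps$, and take $\tau=\eps$. With probability at least $1/2$ the residual is at most $\eps'=100N^{5/2}\eps$, and this event can be checked. Then $y^0$ and $\hat y$ both explain $y$ at noise level $\eps'$. Hence, in any metric on the parameters, the error of Algorithm 1 is at most twice the min-max error over the pair $\{y^0,\hat y\}$ at noise level $\eps'$.

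\section{An inequality for interlacing roots of unity}\label{sec:interlace}

Let $N$ be odd and let $Y\subseteq\cG$ have $2S+1$ elements, $S\ge1$. An even number of points of $\cG$ remain. Going around the circle, assign them alternately to two classes. Let $h_0$ and $h_1$ be the monic polynomials whose zeros are the two classes, and let $h_Y=\prod_{\xi\in Y}(t-\xi)$. Then $h_0h_1h_Y=t^N-1$. Each factor can vary exponentially on the circle, but the products $h_Yh_0^2$ and $h_Yh_1^2$ remain small.

\begin{theorem}\label{thm:interlace}
There is an absolute constant $C_0$ such that
\[
\sum_{\xi\in Y}\int\frac{|h_Y(t)|}{|t-\xi|}\big(|h_0(t)|^2+|h_1(t)|^2\big)\,dm(t)\le C_0\,S\log(2S)\log N .
\]
\end{theorem}

We first record a consequence of the Herglotz representation. Let $\theta=e^{2\pi i/N}$, and for $I\subseteq\Z/N\Z$ put
\[
B_I(z)=\prod_{k\in I}\frac{z-\theta^k}{z-\theta^{k+1}} .
\]

\begin{proposition}\label{prop:herglotz}
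In the open unit disc, $|B_I'/B_I|\le2/(1-|z|^2)$. Moreover, each of $|B_I(z)|$ and $|B_I(z)|^{-1}$ is bounded there by a function $1+\int|x-z|^{-1}d\mu(x)$, where $\mu$ is a positive measure on the circle of mass at most $2\pi|I|/N$.
\end{proposition}

\begin{proof}
The arc from $\theta^k$ to $\theta^{k+1}$ is seen from $z$ under the angle $\pi\omega_k(z)+\pi/N$, where $\omega_k(z)$ is its harmonic measure. Thus $\Phi=ie^{i\pi|I|/N}B_I$ has argument $\pi/2-\pi\sum_{k\in I}\omega_k(z)$, and $\operatorname{Re}\Phi\ge0$. Also $\Phi(0)=ie^{-i\pi|I|/N}$. By the Herglotz representation,
\[
\Phi(z)=\Phi(0)+\int\frac{z}{x-z}\,d\mu(x),
\]
where $\mu\ge0$ has mass $2\operatorname{Re}\Phi(0)=2\sin(\pi|I|/N)$. The same holds for $1/\Phi$. This proves the second claim. The first follows from the Schwarz--Pick inequality $|\Phi'|\le2\operatorname{Re}\Phi/(1-|z|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interlace}]
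Put $R=h_0/h_1$ and $r=e^{-1/N}$. For $|t|=|\zeta|=1$ we have $|rt-\zeta|^2\ge r|t-\zeta|^2$. A polynomial $P$ of degree $N-1$ with all its zeros on the circle therefore satisfies $|P(t)|\le e^{1/2}|P(rt)|$. Apply this to
\[
\frac{h_Yh_0^2}{t-\xi}=\frac{(t^N-1)R}{t-\xi}\qquad\text{and}\qquad\frac{h_Yh_1^2}{t-\xi}=\frac{(t^N-1)R^{-1}}{t-\xi}.
\]
With $T(z)=\sum_{\xi\in Y}|z-\xi|^{-1}$, the sum in the theorem is at most
\begin{equation}\label{eq:inside}
2e^{1/2}\int T(rt)\big(|R(rt)|+|R(rt)|^{-1}\big)\,dm(t).
\end{equation}

Let $I$ be the set of $k$ such that the arc from $\theta^k$ to $\theta^{k+1}$ lies between a zero of $h_0$ and the following zero of $h_1$. If $Y=\cG$, let $I$ be empty. Since the zeros alternate, the product telescopes and $R=B_I$. Moreover $R(\bar\theta z)=B_{I+1}(z)$ and $B_{\Z/N\Z}=1$. It follows that
\[
R(z)R(\bar\theta z)=B_{I_+}(z)/B_{I_-}(z),
\]
where $I_+=I\cap(I+1)$ and $I_-$ is the complement of $I\cup(I+1)$. An index $k$ lies in $I_+\cup I_-$ exactly when $\theta^k$ is neither a zero nor a pole of $R$. Hence $|I_+|+|I_-|=2S+1$.

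Let $|z|=r$. By Proposition \ref{prop:herglotz}, the values of $\log|R|$ at $z$ and $\bar\theta z$ differ by at most
\[
\frac{2\pi r}N\cdot\frac2{1-r^2}=\frac{2\pi}{N\sinh(1/N)}\le2\pi .
\]
So $|R(z)|^{\pm2}\le e^{2\pi}|B_{I_+}(z)/B_{I_-}(z)|^{\pm1}$. The arithmetic-geometric mean inequality and the proposition give
\[
|R|+|R|^{-1}\le\frac{e^\pi}2\Big(|B_{I_+}|+|B_{I_-}|^{-1}+|B_{I_+}|^{-1}+|B_{I_-}|\Big)
\le2e^\pi\Big(1+\int\frac{d\mu(x)}{|x-z|}\Big),
\]
where $\mu$ has mass at most $\pi(2S+1)/N$.

We now use two elementary bounds, with absolute implied constants. First, $\int|x-rt|^{-1}dm(t)\lesssim\log N$ for $|x|=1$. Second, the $j$-th nearest point of $\cG$ to $z$ is at distance $\gtrsim j/N$, so $T(z)\lesssim N\log(2S)$. Therefore \eqref{eq:inside} is at most a constant times
\[
\int T(rt)\,dm(t)+\max_{|z|=r}T(z)\iint\frac{d\mu(x)\,dm(t)}{|x-rt|}
\lesssim S\log N+N\log(2S)\cdot\frac SN\log N. \qedhere
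\]
\end{proof}

\appendix
\section{Proof of lemmas and theorems}\label{app}

\subsection{Proof of Lemma \ref{lem:local}}

Take $h_0,h_1,h_Y$ as in Section \ref{sec:interlace}. Both $h_0$ and $h_1$ have degree $L-S$. For $F\in\cP_{2S}$ put
\[
\varphi(F)=\ell_y(h_0h_1F)=\frac1N\sum_{\xi\in Y}f(\xi)\,(h_0h_1F)(\xi).
\]
Let $\psi=|h_0|^2+|h_1|^2$, and give $\cP_S$ the norm $\|F\|_\psi^2=\int|F|^2\psi\,dm$.

The subspace $h_0\cP_S$ of $\cP_L$ has dimension $S+1$. By the Courant--Fischer theorem there is $0\ne q_0\in\cP_S$ with $\|\cH(y)(h_0q_0)\|\le\sigma\|h_0q_0\|$. Hence for $F\in\cP_S$,
\[
|\varphi(q_0F)|=|(h_1F)^T\cH(y)(h_0q_0)|\le\sigma\|q_0\|_\psi\|F\|_\psi .
\]
So the symmetric bilinear form $(q,F)\mapsto\varphi(qF)$ on $\cP_S$ has least singular value $s\le\sigma$. By the Takagi factorization, the form is diagonal in some orthonormal basis, with its singular values on the diagonal. The basis vector $q$ that belongs to $s$ satisfies
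\[
\varphi(qF)=s\int F\bar q\,\psi\,dm\qquad(F\in\cP_S).
\]

Evaluation on $Y$ is a bijection from $\cP_{2S}$ to $\C^Y$, and $h_0h_1$ has no zero in $Y$. Thus there is a unique function $e$ on $Y$ with
\[
\frac1N\sum_{\xi\in Y}e(\xi)\,(h_0h_1F)(\xi)=s\int F\,\frac{\bar q}{q}\,\psi\,dm\qquad(F\in\cP_{2S}).
\]
For $F=h_Y/(t-\xi)$, the polynomial $h_0h_1F$ has modulus $N$ at $\xi$ and vanishes on the rest of $Y$. Therefore $|e(\xi)|\le\sigma\int|h_Y|\,|t-\xi|^{-1}\psi\,dm$, and Theorem \ref{thm:interlace} gives $\sum_\xi|e(\xi)|\le\Lambda$.

By construction, the function $v=(f-e)q$ on $Y$ satisfies
\[
\sum_{\xi\in Y}v(\xi)\,(h_0h_1F)(\xi)=0\qquad(F\in\cP_S).
\]
These are $S+1$ independent conditions, so their solutions form a space of dimension $S$. Every $p\in t\cP_{S-1}$ is a solution, because $ph_0h_1F$ has degree at most $M$ and no constant term, and so sums to zero over $\cG$. Comparing dimensions, $v=p$ on $Y$ for some such $p$. This says that $fq-p=eq$ on $Y$. \qed

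\subsection{Proof of Lemma \ref{lem:weights}}

If $g_u=0$ for some $u\ne0$, there is nothing to prove. Otherwise the functions $g_u$ form a space of dimension $2S+1$, with a basis $g_1,\dots,g_{2S+1}$. Let $\|\cdot\|_\nu$ be the norm of $\ell^2(\cG,\nu)$. Choose a basis $\phi_0,\dots,\phi_S$ of $\cP_S$ that is orthonormal for this norm, and put $\rho=(\sum_j|\phi_j|^2)^{1/2}$. Then
\[
\rho>0,\qquad\|\rho\|_\nu=\sqrt{S+1},\qquad|q|\le\|q\|_\nu\,\rho\quad(q\in\cP_S).
\]
Among the subsets of $\cG$ of size $2S+1$, let $Y$ maximize $|\det(g_j(\xi)/\rho(\xi))_{j,\,\xi\in Y}|$. By Cramer's rule, every $u\in\cU$ satisfies
\[
\frac{|g_u(\zeta)|}{\rho(\zeta)}\le\sum_{\xi\in Y}\frac{|g_u(\xi)|}{\rho(\xi)}\qquad(\zeta\in\cG).
\]
For the pair $u$ that Lemma \ref{lem:local} associates with $Y$, the right side equals $\sum_\xi|e(\xi)||q(\xi)|/\rho(\xi)\le\Lambda\|q\|_\nu$. Hence $\|g_u\|_\nu\le\sqrt{S+1}\,\Lambda\|q\|_\nu$. \qed

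\subsection{Proof of Lemma \ref{lem:round}}

Identify $\cU$ with $\C^{2S+1}$ through the coefficients $q_k,p_k$. Define Hermitian matrices $Q_\zeta$ and $D$ by
\[
u^*Q_\zeta u=\eps^2|q(\zeta)|^2-|g_u(\zeta)|^2,\qquad u^*Du=\sum_kk\,(|q_k|^2+|p_k|^2).
\]
By hypothesis and continuity, the largest eigenvalue of $\sum_\zeta\nu(\zeta)Q_\zeta$ is nonnegative for every probability vector $\nu$. By the minimax theorem, the compact set
\[
\{X\succeq0:\ \tr X=1,\ \tr(XQ_\zeta)\ge0\text{ for all }\zeta\in\cG\}
\]
is not empty. Let $X$ maximize $\tr(XD)$ on it.

We claim that $X$ has rank at most two. Write $X=\sum_{j=1}^nu_ju_j^*$ with linearly independent $u_j$, and suppose $n\ge3$. After a unitary recombination of the $u_j$, we may assume that both polynomials in $u_1$ have zero coefficient at $t^S$. Then $tu_1\in\cU$. Replace $u_1$ by $tu_1$. This preserves $\tr X$, and it preserves each $\tr(XQ_\zeta)$ because $|\zeta|=1$. It increases $\tr(XD)$ by $\|u_1\|^2>0$, a contradiction.

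We therefore have two pairs $u_j=(q^{(j)},p^{(j)})$, not both zero, with
\begin{equation}\label{eq:ranktwo}
|g_{u_1}|^2+|g_{u_2}|^2\le\eps^2\big(|q^{(1)}|^2+|q^{(2)}|^2\big)\quad\text{on }\cG.
\end{equation}
The $q^{(j)}$ are not both zero, since otherwise \eqref{eq:ranktwo} would force the $p^{(j)}$ to vanish too.

We use Spijker's lemma in its spherical form \cite{wt}: a rational function of degree at most $S$ maps the unit circle to a curve of length at most $2\pi S$ on the Riemann sphere of radius one. Put $\delta=1/(4S)$. The curve of $q^{(1)}/q^{(2)}$ is covered by at most $\pi S/\delta+1$ caps of chordal radius $\delta$. The caps with the same centers and chordal radius $2\delta$ have total area at most
\[
4\pi\delta^2(\pi S/\delta+1)\le4\pi(\pi/4+1/16)<4\pi.
\]
So some point of the sphere is at chordal distance at least $\delta$ from the curve. The chordal distance between the points represented by unit vectors $a,b\in\C^2$ is $2|a_1b_2-a_2b_1|$. Consequently there is a unit vector $\gamma\in\C^2$ with
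\[
|\gamma_1q^{(1)}+\gamma_2q^{(2)}|\ge\frac1{8S}\big(|q^{(1)}|^2+|q^{(2)}|^2\big)^{1/2}
\]
on the unit circle. By Cauchy--Schwarz and \eqref{eq:ranktwo}, the pair $u=\gamma_1u_1+\gamma_2u_2$ has the required properties. \qed

\subsection{Proof of Lemma \ref{lem:complete}}

Put $s=\sigma_j(H\Pi)$. Split $\Range\Pi$ orthogonally as $\Range V\oplus W$, where $V$ has $j-1$ orthonormal columns and $\|Hw\|\le s\|w\|$ on $W$. The unit vector $u_0=\bar a/\|a\|$ spans the kernel of $\Pi$. For all small $\delta>0$ we can solve $(V^THV+\delta I)b=V^THu_0$. Put $u=u_0-Vb$, so that $V^THu=\delta b$ and $\|b\|\le\|u\|$.

Since $a^Tu=a^Tu_0\ne0$, we can choose $c$ such that $H_c=H-caa^T$ satisfies $u_0^TH_cu=0$. We also have $V^TH_cu=\delta b$. By symmetry, $|w^TH_cu|=|u^THw|\le s\|u\|\|w\|$ for $w\in W$. Hence $\|H_cu\|\le(s+\delta)\|u\|$. The vector $u$ is orthogonal to $W$, and $H_c=H$ on $W$. So $H_c$ has norm at most $\sqrt2(s+\delta)$ on $W\oplus\C u$, which has dimension $n-j+1$. This bounds $\sigma_j(H_c)$, and we let $\delta\to0$. \qed

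\subsection{Proof of Theorem \ref{thm:aak}}

Only the upper bound needs proof. Let $M$ be even, and take $u=(q,p)$ from Lemmas \ref{lem:weights} and \ref{lem:round}. On $\cG$, put $e=g_u/q$ where $q\ne0$, and $e=0$ elsewhere. Since $g_u$ vanishes wherever $q$ does, $(f-e)q=p$ on all of $\cG$. Define $\hat y$ by $f_{\hat y}=f-e$ on $\cG$. For $F\in\cP_{M-S}$, \eqref{eq:dft} gives
\[
\ell_{\hat y}(qF)=\frac1N\sum_{\zeta\in\cG}(pF)(\zeta)=0,
\]
because $pF$ has degree at most $M$ and no constant term. By \eqref{eq:kron}, $\hat y$ is in the closure of $\cE_S$. By \eqref{eq:dft},
\[
d_S(y)\le\max_\cG|e|\le8S\sqrt{S+1}\cdot C_0S\log(2S)\log N\cdot\sigma .
\]

Now let $M=2L-1$, so that $S+1\le L$. Apply Lemma \ref{lem:complete} with $j=S+1$ to the square Hankel matrix of $(y,0)\in\C^{M+2}$, taking for $a$ the last coordinate vector. It gives
\[
\inf_c\sigma_{S+1}\big(\cH((y,-c))\big)\le\sqrt2\,\sigma_{S+1}(\cH(y)).
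\]
Apply the even case to $(y,-c)$ and discard the last sample. This deletes a column of the error matrix and does not increase its norm.

Finally, the infimum $d_S(y)$ is attained on the closure of $\cE_S$, where the rank is at most $S$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $S\le\min(L,M-L)$ and write $\kappa=\kappa(M,L,S)$, which we may assume finite. For $0\ne h\in\cP_S$ and a linear functional $\varphi$ defined on $h^2\cP_{M-2S}$, let $\|\varphi\|_h$ be the maximum of $|\varphi(pq)|$ over unit vectors $p\in h\cP_{L-S}$ and $q\in h\cP_{M-L-S}$.

\begin{lemma}\label{lem:extend}
There is $v\in\C^{M+1}$ such that $\ell_v=\varphi$ on $h^2\cP_{M-2S}$ and $\|\cH_L(v)\|_2\le\kappa\|\varphi\|_h$.
\end{lemma}

\begin{proof}
We may assume that $h$ has $S$ distinct zeros $z_j$. The general case follows by compactness, if we perturb $h$ and keep the functional $F\mapsto\varphi(h^2F)$ fixed. Put $y^0_k=\sum_jz_j^k$. The bilinear form $\cH_L(y^0)$ has rank $S$, and its two kernels are $h\cP_{L-S}$ and $h\cP_{M-L-S}$. In orthonormal bases adapted to these kernels,
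\[
\cH_L(ny^0+e)=\begin{pmatrix}nA+E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix},
\]
where $A$ is invertible of size $S$ and $\|E_{22}\|_2=\|\ell_e\|_h$. Block elimination shows that, uniformly for bounded $e$,
\begin{equation}\label{eq:limit}
\sigma_{S+1}(\cH_L(ny^0+e))\to\|\ell_e\|_h\qquad(n\to\infty).
\end{equation}
Fix $e$ such that $\ell_e$ extends $\varphi$. By the definition of $\kappa$, there are $v_n$ with $ny^0+e-v_n\in\cE_S$ and $\|\cH_L(v_n)\|_2\le\kappa\|\varphi\|_h+o(1)$. Applying \eqref{eq:limit} to $e-v_n$ gives $\|\ell_{e-v_n}\|_h\to0$. Any limit point of $(v_n)$ has the required properties.
\end{proof}

\emph{Part (a).} Here $L=S+1$ and $M=2L$. Let $n=\lfloor S/2\rfloor+1$, and let $h\in\cP_S$ be the multiple of $\sum_{j=1}^n\sin\big(\frac{\pi j}{n+1}\big)t^{2j-2}$ with $\|h\|=1$. Its nonzero coefficients form the first eigenvector of the discrete Dirichlet Laplacian, so
\[
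\|(1-t^2)h\|=2\sin\frac\pi{2(n+1)}\le\frac\pi{n+1}.
\]
Define $\varphi(h^2)=1$, $\varphi(th^2)=0$ and $\varphi(t^2h^2)=-1$. The vectors $h$ and $th$ are orthonormal, so $\|\varphi\|_h=1$. Take $v$ from Lemma \ref{lem:extend}. The first $L+1$ rows of $\cH_{L+1}(v)$ form a submatrix of $\cH_L(v)$, and so does its last row. Hence $\|\cH_{L+1}(v)\|_2\le\sqrt2\kappa$, and
\[
2=\ell_v\big((1-t^2)h\cdot h\big)\le\sqrt2\,\kappa\,\frac\pi{n+1}.
\]
Since $n+1\ge S/2$, this gives $\kappa\ge S/(\sqrt2\pi)\ge S/5$.

\emph{Part (b).} Here $L=S$. Let $h=(1+t)^S$ and $g=(1-t)^{M-2S}$. Define $\varphi(hq)=\langle q,hg\rangle$ for $q\in h\cP_{M-2S}$, so that $\|\varphi\|_h=\|hg\|/\|h\|$. Take $v$ from Lemma \ref{lem:extend}. Every entry of $v$ occurs in the first column or the last row of $\cH_L(v)$, so $\|v\|\le\sqrt2\|\cH_L(v)\|_2$. Thus
\[
\|hg\|^2=\ell_v(h^2g)\le\sqrt2\,\kappa\,\frac{\|hg\|}{\|h\|}\,\|h^2g\| .
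\]
At $t=e^{2i\vartheta}$ we have $|h^2g|=2^M|\cos\vartheta|^{2S}|\sin\vartheta|^{M-2S}$. This is largest at a point $t_0$ where $\cos^2\vartheta=2S/M$. Therefore
\[
\|h^2g\|\le|h(t_0)|\,|(hg)(t_0)|\le2^S(2S/M)^{S/2}\sqrt{M-S+1}\,\|hg\| .
\]
Also $\|h\|\ge h(1)/\sqrt{S+1}=2^S/\sqrt{S+1}$. The claim follows because $2(S+1)(M-S+1)\le(M+2)^2$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

For every $y$ we have $d_{S-1}(y)\le K\sigma_S(\cH(y))$. This follows from Theorem \ref{thm:aak} if $S\ge2$, and from $K\ge1$ if $S=1$.

(a) The first claim is Weyl's inequality. If $2\eps>Ks$, choose $y^1\in\cE_{S-1}$ with $\|\cH(y^0-y^1)\|_2\le2\eps$, and put $y=(y^0+y^1)/2$.

(b) Let $a=(z^k)_{k=0}^L$. A term $xz^k$ has Hankel matrix $x\,aa^T$, and $a^T\Pi_z=0$. So if $z$ is a node of $\hat y\in\cE_S$, then $\cH(\hat y)\Pi_z$ has rank at most $S-1$, and $J_y(z)\le\|\cH(y-\hat y)\|_2$. This is the first inclusion.

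Suppose $J_y(z)\le\eps$. By Lemma \ref{lem:complete} there is $c$ such that $y'_k=y_k-cz^k$ satisfies $\sigma_S(\cH(y'))<2\eps$. Hence there is $\hat y'\in\cE_{S-1}$ with $\|\cH(y'-\hat y')\|_2<2K\eps$. The inequalities are strict, so we may assume that $c\ne0$ and that $z$ is not a node of $\hat y'$. The sum $(\hat y'_k+cz^k)_k$ shows that $z\in Z_{2K\eps}(y)$. \qed

\subsection{Proof of Theorem \ref{thm:esprit}}

The added noise enters through the following lemma.

\begin{lemma}\label{lem:random}
Let $D=\diag(d_1,\dots,d_N)$ have independent entries, uniform in the unit disc. For $n=1,\dots,N$, fix $B_n=B_n^T\in\C^{S\times S}$ and a matrix $G_n\in\C^{N\times S}$ of rank $S$. Then $\Gamma_n=G_n(B_n+G_n^TDG_n)^{-1}G_n^T$ exists almost surely, and $\E\max_n\|\Gamma_n\|_2\le4N^{3/2}$.
\end{lemma}

\begin{proof}
Let $Q$ be a nonzero polynomial that is affine in each $d_i$. Given the other variables, $X=|\partial_iQ/Q|$ is either zero or of the form $1/|d_i-c|$. So conditionally $\mathbb P(X>s)\le s^{-2}$, which gives $\E X\le2$ and $\E(X-s)_+\le1/s$.

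Fix $n$ and omit it from the notation. The polynomial $P=\det(B+G^TDG)$ is affine in each $d_i$, and it is nonzero because $G$ has rank $S$. We have $\Gamma_{ii}=\partial_iP/P$. Since $\Gamma$ is symmetric, $\partial_j\Gamma_{ii}=-\Gamma_{ij}^2$, that is,
\[
\Gamma_{ij}^2=\Gamma_{ii}\Gamma_{jj}-\partial_i\partial_jP/P .
\]
Bounding the spectral norm by the Frobenius norm, we get
\[
\|\Gamma\|_2\le\sum_i|\partial_iP/P|+\Big(\sum_{i,j}|\partial_i\partial_jP/P|\Big)^{1/2}.
\]
With $s=\sqrt N$, the expected maximum over $n$ of the first term is at most $Ns+N^2/s=2N^{3/2}$. If $\partial_iP\ne0$, then $\partial_i\partial_jP/P=(\partial_iP/P)(\partial_j\partial_iP/\partial_iP)$, and the second factor does not involve $d_i$. Integrating first in $d_i$ gives $\E|\partial_i\partial_jP/P|\le4$. By Jensen's inequality, the expected maximum of the second term is at most $(4N^3)^{1/2}$.
\end{proof}

\emph{The algorithm is well defined.} We need $\det A(z)$ to have degree $S$ and simple zeros, none of which satisfies $z^N=-1$. For fixed $V$, this is the nonvanishing of a polynomial in $\tilde y$. Since $\tilde y$ has a density, one example suffices. Regard the columns $v_1,\dots,v_S$ of $V$ as elements of $\cP_{L-1}$, and choose $\zeta_1,\dots,\zeta_S\in\cG$ such that $(v_i(\zeta_j))$ is invertible. For $\tilde y_k=\sum_j\zeta_j^k$, the polynomial $\det A(z)$ is a nonzero multiple of $\prod_j(z-\zeta_j)$.

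Write $\ell=\ell_{\tilde y}$, and let $W$ be the orthogonal complement of $\Range V$ in $\cP_{L-1}$. By \eqref{eq:dft}, $\|\cH(\tilde y-y)\|_2\le\tau$. Hence
\begin{equation}\label{eq:W}
|\ell(Fw)|\le2\tau\|F\|\|w\|\qquad(F\in\cP_L,\ w\in W).
\end{equation}
In this notation $A(z)_{ij}=\ell((z-t)v_iv_j)$, $\alpha_j=\ell(v_j)$ and $\beta_j=\ell(t^Lv_j)$.

\emph{An identity for the residual.} Fix $z$ with $z^N=-1$, and put
\[
k_z=\frac{z^L-t^L}{z-t},\qquad p=k_z-VA(z)^{-1}(z^L\alpha-\beta),\qquad F=(z-t)p .
\]
Then $p$ is the unique element of $k_z+\Range V$ such that
\begin{equation}\label{eq:galerkin}
\ell((z-t)pv)=0\qquad(v\in\Range V).
\end{equation}
Let $E=\ell((z^L+t^L)p)$. Expanding,
\[
E=\ell\Big(\frac{z^N-t^N}{z-t}\Big)-(z^L\alpha+\beta)^TA(z)^{-1}(z^L\alpha-\beta).
\]
The first term is $z^Mf_{\tilde y}(z)$. In the second, the mixed terms cancel because $A(z)$ is symmetric. Using $z^N=-1$ and \eqref{eq:amp}, we obtain
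\begin{equation}\label{eq:residual}
E=z^Mf_{\tilde y}(z)-\sum_j\hat x_j\frac{z^N-\hat z_j^N}{z-\hat z_j}=z^Mf_{\tilde y-\hat y}(z).
\end{equation}

\emph{A bound for the residual.} Let $w$ be the orthogonal projection of $k_z$ onto $W$. Then $|w(z)|=|\langle w,k_z\rangle|=\|w\|^2$. If $w=0$, then $p=0$ by uniqueness, and $E=0$. Assume $w\ne0$, and define $r\in\cP_{L-1}$ by
\[
(z-t)r=w(z)(z^L+t^L)-2z^Lw .
\]
Multiplying by $p$ and applying $\ell$ gives
\[
w(z)E=2z^L\ell(pw)+\ell(Fr).
\]
The coefficients of $r$ satisfy $|r_j|=|\sum_{i>j}w_iz^i-\sum_{i\le j}w_iz^i|\le\sqrt L\|w\|$, so $\|r\|\le L\|w\|$. Similarly $|p_j|\le\sum_{i\le j}|F_i|$, so $\|p\|\le L\|F\|$. By \eqref{eq:galerkin}, we may replace $r$ in $\ell(Fr)$ by its projection onto $W$. Now \eqref{eq:W} yields
\begin{equation}\label{eq:E}
|E|\le3N\tau\,\|F\|/\|w\| .
\end{equation}

It remains to compare $\|F\|$ with $\|w\|$. Let $G_z$ have entries $((z-\zeta)/N)^{1/2}v_j(\zeta)$, for $\zeta\in\cG$ and $1\le j\le S$, with any fixed choice of square roots. It has rank $S$, because $z\notin\cG$. By step 2 of the algorithm, $A(z)/\tau=B_z+G_z^TDG_z$, where $B_z$ is symmetric and deterministic and $D=\diag(d_\zeta)$. Put $\Gamma_z=\tau G_zA(z)^{-1}G_z^T$. Parseval's identity on $\cG$ and $|z-\zeta|\le2$ give
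\[
\|(z-t)Vb\|\le\sqrt2\,\|G_zb\|\qquad(b\in\C^S).
\]
Together with \eqref{eq:W}, this shows that the functional $b\mapsto\ell((z-t)(Vb)w)$ equals $c^TG_zb$ for some vector $c$ with $\|c\|\le2\sqrt2\,\tau\|w\|$. Write $p=w+Vb_0$. Then \eqref{eq:galerkin} reads $A(z)b_0=-G_z^Tc$, so $G_zb_0=-\Gamma_zc/\tau$. It follows that
\[
\|F\|\le2\|w\|+\sqrt2\|G_zb_0\|\le(2+4\|\Gamma_z\|_2)\|w\| .
\]

Combine this with \eqref{eq:residual} and \eqref{eq:E}, and apply \eqref{eq:dft} on the rotated grid $\{z^N=-1\}$. We get
\[
\|\cH(y-\hat y)\|_2\le\tau+6N\tau+12N\tau\max_{z^N=-1}\|\Gamma_z\|_2 .
\]
By Lemma \ref{lem:random}, the expectation is at most $(1+6N+48N^{5/2})\tau$. This is at most $50N^{5/2}\tau$ because $N\ge4$. \qed

\end{document}
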